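\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sd}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Algebraic quantization for the mean field equation]{Algebraic quantization for the mean field equation with a sign-changing analytic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean field equation, sign-changing potential, quantization, Neumann boundary condition.}
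\subjclass[2020]{35J61, 35B44, 58J05}

\begin{document}

\begin{abstract}
We consider the equation
$$-\Delta u=\rho\Big(\frac{Ke^u}{\int_\Sigma Ke^u}-\frac1{|\Sigma|}\Big)$$
on a compact surface, for arbitrary $\rho>0$ and a potential $K$ that may change sign. If $K$ is real analytic, with no condition on its nodal set, we prove that solutions are compact unless $\rho$ belongs to a discrete set of algebraic multiples of $\pi$. Irrational multiples do occur: for an explicit polynomial on the sphere, solutions blow up at $\rho=8\pi(2+\sqrt{10})$. For $C^\infty$ potentials, compactness can fail at every $\rho$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the loss of compactness for the mean field equation
\begin{equation}\label{mf}
-\Delta u=\rho\left(\frac{Ke^u}{\int_\Sigma Ke^u}-\frac1{|\Sigma|}\right)\quad\text{in }\Sigma .
\end{equation}
Here $\Sigma$ is a closed connected Riemannian surface, $\rho>0$, $K$ is smooth, and solutions satisfy $\int_\Sigma Ke^u>0$. We also consider surfaces with boundary, under the Neumann condition. For a domain of $\Sd$ and $\rho=2|\Sigma|$, this is the prescribed Gaussian curvature problem studied by L\'opez-Soriano and Ruiz \cite{LSR}. Arbitrary values of $\rho$ arise from conical metrics and self-dual vortices.

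Call $\rho$ \emph{critical} if there are $\rho_n\to\rho$ and corresponding solutions $u_n$ with unbounded oscillation. Both min-max methods and degree theory depend on knowing the critical values. If $K>0$ they belong to $8\pi\N$, by the work of Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS}. A zero of the form $|x-p|^{2\alpha}$ contributes the mass $8\pi(1+\alpha)$, see Bartolucci--Tarantello \cite{BT}.

If $K$ changes sign, the equation no longer bounds $\int|K|e^u$, and the starting point of these arguments is lost. It was pointed out in \cite{LSR} that compactness is then unknown in general; that paper avoids the issue, for $\rho\in(4\pi,8\pi)$, by using only solutions of bounded energy. The known compactness results assume:
\begin{itemize}
\item[(Q)] $\nabla K(x)\ne0$ whenever $K(x)=0$.
\end{itemize}
Following Chen and Li \cite{CL1,CL2}, De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} proved that under (Q) there is no blow-up on the nodal line. They allow conical points away from that line, and Wu \cite{Wu} allows points of positive order on it. These proofs move planes across the nodal line, so they do not apply to crossings, cusps or tangencies. The recent papers \cite{PZ} and \cite{MMM} assume (Q) and $K>0$, respectively.

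Our only hypothesis is the following.
\begin{itemize}
\item[(H)] Each zero of $K$ has a neighborhood with smooth coordinates in which $K$ is real analytic and not identically zero.
\end{itemize}
It holds for every analytic $K\not\equiv0$, for smooth $K$ satisfying (Q), and for Morse functions. It is convenient to normalize \eqref{mf} and to admit more general data:
\begin{equation}\label{eq}
-\Delta u+f=hKe^u\quad\text{in }\Sigma,\qquad \|f\|_{L^\infty}+\|\log h\|_{W^{1,\infty}}\le C_0 .
\end{equation}

\begin{theorem}\label{main}
Assume (H) and fix $C_0$. There exist a constant $C$ and a finite set $\Lambda\subset[8\pi,\infty)$ of algebraic multiples of $\pi$ with the following properties.
\begin{itemize}
\item[(a)] Every solution of \eqref{eq} satisfies $\int_\Sigma|K|e^u\le C$.
\item[(b)] Let $u_n$ solve \eqref{eq} with data $f_n,h_n$. Up to a subsequence, either $\nabla u_n$ is uniformly bounded, or there is a finite set $\mathcal B\ne\emptyset$ such that $u_n\to-\infty$ locally uniformly outside $\mathcal B$ and
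$$h_nKe^{u_n}\rightharpoonup\sum_{p\in\mathcal B}M_p\delta_p,\qquad M_p\in\Lambda .$$
For $p\in\mathcal B$, either $K(p)>0$ and $M_p\in8\pi\N$, or $K(p)=0$ and $M_p>8\pi$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Under (H), the critical values of \eqref{mf} form a locally finite set of algebraic multiples of $\pi$. The same holds for the Neumann problem if $K$ does not vanish on $\partial\Sigma$, and in that case no $\rho\in(4\pi,8\pi)$ is critical.
\end{corollary}

In particular the Leray--Schauder degree is defined outside a locally finite set of parameters. In the setting of \cite{LSR}, and under (H), the whole set of solutions is compact.

A zero of integer order in \cite{BT} produces a multiple of $8\pi$, and one might expect at least rational multiples of $\pi$ for an analytic potential. This is not so.

\begin{theorem}\label{irr}
On the round sphere $\Sd\subset\R^3$ let
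$$K=\re(x_1+ix_2)^6-(x_1^2+x_2^2)^3+(x_1^2+x_2^2)^4 .$$
There are solutions of \eqref{mf} which blow up at a single point, with $\rho_n\to8\pi(2+\sqrt{10})$.
\end{theorem}

Finally, the question raised in \cite{LSR} has a negative answer for general smooth potentials.

\begin{theorem}\label{smooth}
For any $\Sigma$ and any sequence $\rho_n>0$ there are $K\in C^\infty(\Sigma)$ and solutions $u_n$ of $-\Delta u_n+\rho_n/|\Sigma|=Ke^{u_n}$ with $\int_\Sigma|K|e^{u_n}\to\infty$.
\end{theorem}

Taking $\rho_n$ constant, we get a noncompact set of solutions. Taking $\rho_n$ dense, we get a potential for which every $\rho>0$ is critical. The blow-up constructed in \cite{BGS,dPR} is different, since there $K$ varies along the sequence.

Let us describe the proof of Theorem \ref{main}. If the mass is bounded, a blowing-up sequence is described by a tree of scales. Trees of this kind are classical, see for instance \cite{MMM}, but here the individual bubbles do not have quantized masses. Resolution of singularities, applied to the space of centers and radii, provides deformations of the tree that preserve the shape of $K$ at every scale. Each of them gives a Pohozaev identity, which is quadratic in the fluxes through the edges. These identities leave only finitely many values for the total mass.

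The obstacle to (a) is a long chain of bubbles inside a thin cusp of $\{K>0\}$, compensated by the negative curvature on both sides. We show that such a chain is under positive tension, and that this tension cannot build up from the tip of the cusp. The sign comes from an inequality for the running minimum of a solution (Lemma \ref{run}), suggested by Modica's estimate \cite{Mod} and by Brock's continuous symmetrization \cite{Br}. We also use the Kato estimate of \cite{DLR}, a simple case of Mostowski's Lipschitz vector fields \cite{Mos}, the test function of \cite{CR,Fa} for stable solutions, and a doubling argument as in \cite{PQS}.

Section 2 contains the notation and some estimates valid for all solutions. Section 3 proves quantization when the mass is bounded, and Section 4 proves the mass bound. Theorems \ref{irr} and \ref{smooth} are proved in Section 5.

\section{Notations and preliminary results}

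Constants $C,c>0$ depend only on $\Sigma$, $K$ and $C_0$, unless another dependence is shown. We write $a\approx b$ for $cb\le a\le Cb$, and we pass to subsequences without mention. We set $B_s=B(0,s)$. A \emph{bump} on $B(z,s)$ is a function supported there with $|\nabla^k\phi|\le Cs^{-k}$ for $k\le2$.

We work near a given point, in an isothermal coordinate $z=x+iy$ centered there. After subtracting from $u$ a local potential of $f$ and modifying $h$, the equation becomes
\begin{equation}\label{loc}
-\Delta u=hKe^u .
\end{equation}
We may write $K=\tilde K\circ\Phi$, with $\tilde K$ analytic, $\Phi(0)=0$ and $D\Phi(0)=I$. If $K(0)\ne0$ we absorb $|K|$ into $h$. Let $d$ be the order of vanishing of $K$ at $0$. All points and radii are bounded by a small fixed $r_0$.

\begin{lemma}\label{geo}
There are finitely many $C^1$ arcs $\Gamma_i$ issuing from $0$, with union $Z$, and a Lipschitz vector field $X=z+o(|z|)$ such that
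$$|X\cdot\nabla K|\le C|K|,\qquad |\nabla K|\le\frac{C|K|}{\dist(z,Z)},\qquad K\ne0\ \text{ outside }Z.$$
(If $d=0$, then $Z=\emptyset$ and the distance is replaced by $r_0$.)
\end{lemma}

\begin{proof}
It suffices to treat $\tilde K$. After a rotation, Weierstrass preparation writes it as a unit times $\prod_{j=1}^d(x-\xi_j(y))$, with $\xi_j=O(|y|)$. On each side of $y=0$ the $\xi_j$ are convergent Puiseux series. The arcs are the graphs $x=\re\xi_j(y)$, and the last two assertions follow from $|x-\xi_j(y)|\ge\dist(z,Z)$.

Let $X=(W,y)$. Here $W(\cdot,y)$ equals $y\re\xi_j'$ at $x=\re\xi_j$, is affine between these points, and has slope $1$ beyond them. Then $W-x=o(|y|)$. Every Puiseux series $F$ satisfies $|yF'|\le C|F|$. Applying this to $\re(\xi_j-\xi_k)$ shows that $W$ is Lipschitz. Applying it to $\im\xi_j$ then gives $|X\cdot\nabla(x-\xi_j)|=|W-y\xi_j'|\le C|x-\xi_j|$.
\end{proof}

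Let $Q_j(z;\cdot)$ be the term of degree $j$ in the Taylor expansion of $K$ at $z$, and let $a_j(z)$ be its maximum modulus on the unit circle. Since $a_d\approx1$,
$$\kappa(z,s):=\max_{j\le d}a_j(z)s^j\approx\sup_{B(z,s)}|K| .$$
Let $I_j(z)$ be the interval of radii for which the maximum is attained at $j$. By Lemma \ref{geo}:
\begin{equation}\label{one}
\begin{array}{c}
\text{if $z\to0$, $s/|z|\to0$ and $z/|z|\to e$, then $K(z+s\,\cdot)/\kappa(z,s)$ subconverges}\\
\text{to a polynomial that is constant in the direction $e$.}
\end{array}
\end{equation}
For a solution $u$ we write $\mu=hKe^u$ and $\nu=|\mu|$. We call $\nu$ the \emph{mass}, and we set
$$m(z,s)=\min_{\overline{B}(z,s)}u,\qquad \omega(z,s)=m(z,s)+\log\big(s^2\kappa(z,s)\big).$$
If $[e^a,e^b]\subset I_j(z)$, the function $w(t,\theta)=u(z+e^{t+i\theta})+(j+2)t+\log(h(z)a_j(z))$ satisfies, for $a\le t\le b$,
\begin{equation}\label{cyl}
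-\Delta w=ke^w,\qquad |k(t,\theta)-k_0(\theta)|\le C(e^{a-t}+e^{t-b}),\qquad k_0=Q_j(z;e^{i\theta})/a_j(z).
\end{equation}

The next estimates require no information on the mass.

\begin{lemma}\label{blo}
Every solution satisfies the following.
\begin{itemize}
\item[(a)] $\omega\le C$.
\item[(b)] The function $g(t)=m(z,e^t)$ satisfies $g''\le Ce^{\omega(z,e^t)}$ and $-C\le g'\le0$.
\item[(c)] If $\delta\le\dist(z,Z)$, then $\nu(B(z,\delta/4))\le C$. If moreover $K(z)<0$, then $u\le m(z,\delta)+C$ in $B(z,\delta/4)$.
\item[(d)] The mean of $u$ on $B(z,s)$ is at most $m(z,s)+C$.
\end{itemize}
In particular $u$ is bounded in BMO, and $|\int\phi\,d\mu|\le C$ for every bump $\phi$.
\end{lemma}

\begin{proof}
(a) By the equivalence of norms on polynomials, $B(z,s)$ contains a disc of radius $cs$ on which $|K|\ge c\kappa$. If $K<0$ there, we use the Keller--Osserman estimate, that is, comparison with the hyperbolic metric of the disc. If $K>0$, then $v=u-m(z,s)>0$ satisfies $-\Delta v\ge c\kappa e^{m}v$. Hence $c\kappa e^m$ does not exceed the first Dirichlet eigenvalue of the disc.

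(b) We have $m(z,|\xi|)=\min_{|\zeta|\le1}u(z+\xi\zeta)$. Each function in this minimum satisfies $\Delta_\xi v\le C\kappa(z,|\xi|)e^v$. By Kato's inequality so does the minimum, which proves the first assertion.

Go back to \eqref{eq} for a moment and let $u_0=\min(u,0)$. Then $\Delta u_0\le C$, so $\Delta u_0$ has bounded total variation. As in \cite{DLR}, Green's formula gives $u_0\ge\bar u_0-C$ and $\|u_0-\bar u_0\|_{L^1}\le C$, where $\bar u_0$ is the mean. Together with (a), this yields $m(z,r_0)\le m(z,2r_0)+C$.

Suppose now that $g'(t_0)\le-N$, with $N$ large. As long as $g'\le-d-3$, the function $\omega$ decreases with slope at most $-1$, so $\int e^\omega dt\le C$. Hence $g'\le-N+C$ up to $\log 2r_0$, and therefore $N\le C$.

(c) By Lemma \ref{geo}, $K$ is comparable to $K(z)$ on $B(z,3\delta/4)$. By the Keller--Osserman estimate, $\Delta u\le C\delta^{-2}$ in $B(z,\delta/2)$, and $|\Delta u|\le C\delta^{-2}$ there if $K<0$. The weak Harnack inequality and (b) bound the mean of $u-m(z,\delta/2)$ on $B(z,\delta/3)$. Testing with a bump gives the mass bound. Harnack's inequality gives the last assertion.

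(d) Cover $B(z,s)\setminus Z$ by Whitney discs. By (b) and the proof of (c), the mean of $u-m(z,s)$ on such a disc of radius $\delta\le s$ is at most $C(1+\log(s/\delta))$. It remains to note that $\log^+(s/\dist(\cdot,Z))$ has bounded mean on $B(z,s)$.
\end{proof}

Fix $\e_0=1$. A disc is \emph{light} if its mass is less than $\e_0$, and \emph{heavy} otherwise.

\begin{lemma}\label{eps}
\begin{itemize}
\item[(a)] If $B(z,s)$ is light, then $u-m(z,s)+s|\nabla u|\le C$ in $B(z,s/2)$.
\item[(b)] For every $L$ there is $\vartheta\in(0,1)$ such that $B(z,\vartheta^2s)$ is light whenever $m(z,\vartheta s)\le m(z,s)+L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split $u$ into its Dirichlet potential and a harmonic function. The exponential of the first is bounded in $L^2$ by \cite[Theorem 1]{BM}. The second differs from $m(z,s)$ by a locally bounded function, by Lemma \ref{blo}(d). Lemma \ref{blo}(a) and elliptic estimates conclude.

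(b) Rescale and add a constant so that $s=1$ and $m(z,1)=0$; then $|\Delta u|\le Ce^u$ in $B(z,1)$. For $z'\in B(z,\vartheta)$, the function $g(t)=m(z',e^t)$ takes values in $[0,L]$ on $[\log2\vartheta,-1]$. If $\vartheta$ is small, there is $t_0\in[\log2\vartheta,\frac12\log\vartheta]$ with $g'(t_0)\ge-\frac12$. Since $g''\le Ce^{2t+g}$, a continuity argument gives $g'\ge-1$ for $t\le t_0$. Hence $\sigma^2e^{m(z',\sigma)}\le\vartheta e^L$ for all $\sigma\le\vartheta$.

Let $z'$ maximize $\dist(\cdot,\partial B(z,\vartheta))^2e^u$ in $B(z,\vartheta)$, and suppose the maximum exceeds $4$. With $\sigma=e^{-u(z')/2}$ we have $e^u\le4\sigma^{-2}$ in $B(z',\sigma)$. Harnack's inequality gives $\sigma^2e^{m(z',\sigma/2)}\ge c$, which is impossible for small $\vartheta$. So $e^u\le16\vartheta^{-2}$ in $B(z,\vartheta/2)$, and $\nu(B(z,\vartheta^2))\le C\vartheta^2$.
\end{proof}

We record two consequences. For the first, note that one of any $[A/\e_0]+1$ disjoint discs centered on the segment is light.
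\begin{align}
&\text{If $\nu(B(z,2s))\le A$, then $\min_Ju\le m(z,2s)+C(A)$ for each segment $J\ni z$ of length $s$.}\label{seg}\\
&\text{If $u(z)\le m(z,s)+L$, then $B(z,c(L)s)$ is light and $|\nabla u(z)|\le C(L)/s$.}\label{grad}
\end{align}

Let $u_n$ be solutions and $s_n\to0$, and suppose that $\nu_n(B(z_n,Ts_n))$ is bounded for each $T$. Then $u_n(z_n+s_n\cdot)-m(z_n,s_n)$ converges in $L^1_{loc}(\R^2)$ to a function which we call a \emph{profile}. The convergence is $C^2$ outside a locally finite set of \emph{singular points}, at each of which a mass of at least $\e_0$ concentrates. Off this set the profile solves $-\Delta u=Pe^u$, where $P$ is a polynomial, possibly zero. It inherits the above estimates, with mean values in place of $m$. By \eqref{grad}, it tends to $+\infty$ at its singular points.

Our Pohozaev identities are expressed through the tensor
$$S=\nabla u\otimes\nabla u-\big(\tfrac12|\nabla u|^2-hKe^u\big)I,\qquad \operatorname{div}S=e^u\nabla(hK),\qquad\operatorname{tr}S=2\mu .$$

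\begin{lemma}\label{stress}
Let $\nu(B(z,2s))\le A$ and let $\phi$ be a bump on $B(z,s)$. For Lipschitz tensors $G$ and vector fields $Y$,
$$\Big|\int\phi\,S:G\Big|\le C(A)\big(\sup|G|+s\Lip G\big),\qquad\Big|\int\phi\,S:DY\Big|\le C(A)\Lip Y .$$
\end{lemma}

\begin{proof}
Take $s=1$ and $Y(z)=0$. The trace of $S$ is controlled by the mass. The traceless part leads to $\int g\,(\partial u)^2$, where either $g$ is Lipschitz or $g=\phi\bar\partial Y=\bar\partial(\phi Y)-Y\bar\partial\phi$. In both cases $g$ is bounded and its Cauchy transform is Lipschitz. By Lemma \ref{blo}(d), on $B(z,1)$ the derivative $\partial u$ is a bounded function plus a multiple of the Cauchy transform of $\mu|_{B(z,2)}$. It is thus enough to bound $\int g(\zeta)(\zeta-a)^{-1}(\zeta-b)^{-1}$ uniformly in $a\neq b$. This integral is a multiple of a difference quotient of the Cauchy transform of $g$.
\end{proof}

\begin{lemma}\label{arctan}
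If $Q_j(z;\cdot)$ has nonnegative mean on the unit circle, then $\int_{I_j(z)}e^{\omega(z,s)}\frac{ds}s\le C$.
\end{lemma}

\begin{proof}
With the notation of \eqref{cyl}, the function $v=e^{-w}\le Ce^{-\omega}$ solves $\Delta v=k+|\nabla v|^2/v$. Let $F(t)=\int v\,d\theta$ and $q(t)=\int|\nabla v|^2v^{-1}d\theta$. Then $F''=q+\int k\,d\theta$ and $F'^2\le Fq$. Integrating $(\arctan F')'$, we obtain
$$\int\frac q{1+F'^2}\,dt\le C .$$
It suffices to show that on each unit interval $J$ far from the endpoints this integral is at least $\e e^\omega$, for some fixed $\e>0$. Recall that $\omega$ is Lipschitz in $t$ and bounded above.

Suppose not. Where $|F'|\ge1$ the integrand is at least $1/(2F)\ge ce^\omega$, so $|F'|\le1$ somewhere in $J$. Since $|F''|\le q+C$, a continuity argument gives $|F'|\le C$ in $J$. Hence $\int_Jq\le C\e e^\omega$, and so $\int_J\int|\nabla v|\le C\sqrt\e$. Testing the equation for $v$ with $\phi(t)k_0(\theta)$, for a bump $\phi\geq0$ on $J$, we get $c\le\iint\phi kk_0\le C\sqrt\e$. This is false for small $\e$.
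\end{proof}

The last lemma of this section is the source of the sign of the tension.

\begin{lemma}\label{run}
Let $P=P(x)$ be smooth. Let $u:\R^2\to(-\infty,+\infty]$ be continuous, finite on $\{y=0\}$, and a smooth solution of $-\Delta u=Pe^u$ where it is finite. For $y>0$ set
$$U(x,y)=\min_{|s|\le y}u(x,s).$$
Let $\psi(x)\ge0$ be smooth with compact support; if $u$ is periodic in $x$ we may take $\psi=1$ and integrate over a period. Let $\eta(y)$ be smooth, nonincreasing, equal to $1$ near $0$ and to $0$ for large $y$. Then
\begin{multline*}
\int\psi\,\big(\tfrac12u_x^2-\tfrac12u_y^2-Pe^u\big)(x,0)\,dx\\
\ge\mathcal D+\iint_{y>0}\Big[\tfrac12\psi|\eta'|(U_x^2-U_y^2)+U\Delta(\psi|\eta'|)-\eta|\psi'U_xU_y|\Big],
\end{multline*}
where $\mathcal D\ge0$ is nondecreasing in $\psi\eta$. If $u_y=0$, $u_{yy}<0$ and $u_{xy}\ne0$ at a point $(x_0,0)$ with $\psi(x_0)>0$, then $\mathcal D>0$.
\end{lemma}

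\begin{proof}
The function $U$ is locally Lipschitz and nonincreasing in $y$. Almost everywhere, $|U_x|$ and $|U_y|$ equal $|u_x|$ and $|u_y|$ at a point where the minimum is attained. Near $y=y_1$, $U$ is the infimum of the solutions $u(x,\pm(y-a))$, $0\le a\le3y_1/2$. By Kato's inequality, $\lambda=-\Delta U-Pe^U$ is a nonnegative measure.

Let first $\eta\ge0$ have compact support in $y>0$. Test $\lambda$ with
$$\psi\eta\,\frac{U(x,y-\e)-U(x,y+\e)}{2\e}\ge0 .$$
After a translation in $y$, the term with difference quotients of $\nabla U$ becomes
$$\iint\psi\,\frac{\eta(y+\e)-\eta(y)}{2\e}\,\nabla U(x,y+\e)\cdot\nabla U(x,y).$$
Hence the pairing converges, as $\e\to0$, to
$$\mathcal D=\iint\psi\eta'\big(\tfrac12U_x^2-\tfrac12U_y^2-Pe^U\big)-\iint\psi'\eta\,U_xU_y\ge0 .$$
Now let $\eta$ increase to the function in the statement. The layer near $y=0$ produces the left-hand side of the inequality. In the remaining term we use $-Pe^U\ge\Delta U$.

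Near a point $(x_0,0)$ as in the statement, $U$ is the minimum of $u(x,y)$ and $u(x,-y)$, by concavity in $y$. These two functions cross transversally along a curve in $y>0$ ending at $(x_0,0)$, by the implicit function theorem applied to their difference divided by $y$. On this curve both have negative $y$-derivative, and $\lambda$ has positive linear density. So $\mathcal D>0$.
\end{proof}

\section{Proof of Theorem \ref{main}: quantization}

In this section $u_n$ is a sequence of solutions of \eqref{loc}, and the index $n$ is mostly omitted. We are given discs $B_o=B(z_o,s_o)$ such that $\nu(B(z_o,2s_o))$ is bounded and, at the scale $s_o$, no mass concentrates on $\partial B_o$. We treat two cases together:
\begin{itemize}
\item[(A)] $z_o=0$, $s_o\to0$, and $\omega(0,s_o)$ is bounded;
\item[(B)] $z_o=p$ and $s_o$ are fixed, and $p$ is the only point of $\overline B_o$ where mass concentrates.
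\end{itemize}
When a large parameter $T$ is present, limits are taken first as $n\to\infty$ and then as $T\to\infty$.

A \emph{neck} of degree $j$ is a sequence of annuli $\{z+\zeta:e^a\le|\zeta|\le e^b\}$ of bounded mass, such that $b-a\to\infty$, $[e^a,e^b]\subset I_j(z)$, and the discs $B(z+\zeta,|\zeta|/8)$ are light. Put $\Theta=2\pi(j+2)$. The neck is \emph{straight}, with \emph{flux} $M$, if on the two circles $|\zeta|=Te^a$ and $|\zeta|=e^b/T$ we have $\omega(z,|\zeta|)\to-\infty$ and $|\zeta|\nabla u+\frac M{2\pi}\frac\zeta{|\zeta|}\to0$, and if moreover
$$2\pi\big(\omega(z,e^b)-\omega(z,e^a)\big)=(\Theta-M+o(1))(b-a).$$

\begin{lemma}\label{neck}
Every neck is straight or is the union of two straight necks.
\end{lemma}

\begin{proof}
With the notation of \eqref{cyl}, $\nabla w$ is bounded. The circular mean $\bar w=\omega+O(1)$ satisfies $\int e^{\bar w}dt\le C$ and $2\pi\bar w'=\Theta-\mu(B(z,e^t))$. So the sets $\{\bar w\ge-L\}$ have bounded measure, and $\bar w(a+T),\bar w(b-T)\to-\infty$. The function
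\begin{equation}\label{ham}
H(t)=\int\big(\tfrac12w_t^2-\tfrac12w_\theta^2+k_0e^w\big)\,d\theta
\end{equation}
has derivative $\int(k_0-k)e^ww_t\,d\theta$. It is therefore constant up to $o(1)$ on $[a+T,b-T]$.

Consider points far from both endpoints at which $\bar w\to-\infty$. Around them $w$ converges, up to constants, to a harmonic function on the cylinder with bounded gradient, that is, to a multiple of $t$. There $\nabla w=(\bar w',0)+o(1)$ and $H=\pi\bar w'^2+o(1)$. Hence there is $\beta\ge0$ such that $|\bar w'|\to\beta$ at all such points.

If $\beta=0$, the neck is straight with $M=\Theta$. If $\beta>0$, then for large $L$ and $T$ the function $\bar w$ has no critical point in $[a+T,b-T]$ below the level $-L$. So the part of $\{\bar w\ge-L\}$ in this interval is empty or an interval of bounded length, and $\bar w'$ has constant sign on each side of it. If this interval is far from both endpoints, we cut the neck there.
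\end{proof}

\medskip\noindent\textbf{The tree.} Choose successively \emph{marked} discs $B(z_i,s_i)$, each of smallest radius among those containing mass $\e_0/2$ of $\nu|_{B_o}$ not covered by the previous ones. Their number is bounded in terms of $\nu(B_o)$. Let $\delta(z)=\min_i(|z-z_i|+s_i)$. The disc $B(z,\delta(z)/4)$ is disjoint from all marked discs of no larger radius. By minimality, it is light if it lies in $B_o$.

The \emph{vertices} are $B_o$ and the discs $B(z_i,s)$, $s_i\le s\le s_o$, where $s$ is $s_i$, a distance $|z_i-z_k|$, or an endpoint of some $I_j(z_i)$. We identify two vertices if their radii are comparable and their centers are at a distance of that order. We write $v\prec v'$ if $s_v=o(s_{v'})$ and $|z_v-z_{v'}|=O(s_{v'})$. This gives a tree with root $o$, whose leaves are marked discs. Let $v^+$ be the parent of $v$.

For $v\ne o$ and large $T$, the annulus $Ts_v\le|z-z_v|\le s_{v^+}/T$ is a neck. By Lemma \ref{neck}, after adding at most one vertex to each edge we may assume that these necks are straight. Denote by $d_v$ and $M_v$ the degree and the flux, and put
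$$\Theta_v=2\pi(d_v+2),\qquad\omega_v=\omega(z_v,s_v),\qquad\ell_v=\log(s_{v^+}/s_v),\qquad\ell=\sum_{v\ne o}\ell_v .$$
Note that $d_v\le d_{v^+}$ when $v^+\ne o$, and that the number of vertices is bounded in terms of $\nu(B_o)$ and $d$.

At the scale of a vertex, mass can concentrate only at the centers of its children. We call $v$ \emph{active} if $\omega_v$ is bounded; otherwise $\omega_v\to-\infty$. Leaves are active. For $v\ne o$ we have
\begin{equation}\label{kirch}
2\pi(\omega_{v^+}-\omega_v)=\ell_v(\Theta_v-M_v+o(1)),\qquad M_v=\sum_{v'^+=v}M_{v'}\ \text{ if $v$ is not active}.
\end{equation}
If $v\neq o$ is active, the bound $\omega\le C$ gives $M_{v'}\le\Theta_{v'}\le\Theta_v\le M_v$ for each child $v'$, and $M_v\ge\Theta_v$ also when $v$ is a leaf. By induction from the leaves,
\begin{equation}\label{mono}
M_v\ge4\pi,\qquad\text{and}\qquad M_v\le M_{v^+}\ \text{ if }v^+\ne o .
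\end{equation}
Summation by parts in \eqref{kirch} gives, for any vertex $v_1$,
\begin{equation}\label{parts}
\sum_{v\prec v_1}\ell_vM_v(\Theta_v-M_v)=2\pi\omega_{v_1}\sum_{v^+=v_1}M_v+o(\ell).
\end{equation}

Write $\mathcal P(Y,B)=\int_{\partial B}S(Y,\mathbf n)$, with $\mathbf n$ the outer normal. Let $E=\lim\big[\mathcal P(z,B_o)-(d+2)\mu(B_o)\big]$ in case (A), and $E=0$ in case (B).

\begin{proposition}\label{poho}
There are finitely many sequences $L_k\to\infty$ and nonnegative integers $b^k,\lambda_v^k$ such that
\begin{gather}
\log(1/s_o)=\sum_kb^kL_k+O(1),\qquad\ell_v=\sum_k\lambda_v^kL_k+O(1),\nonumber\\
\sum_{v\ne o}\lambda^k_vM_v(2\Theta_v-M_v)=4\pi b^kE\quad\text{for each }k.\label{bal}
\end{gather}
For a given number of vertices, these integers range over a finite set that does not depend on the sequence $u_n$.
\end{proposition}

\begin{proof}
Regard $\tilde z_v=\Phi(z_v)$ and $s_v$ as independent variables. Consider the following list of analytic functions: the $s_v$, the coordinates of $\tilde z_v$ and of $\tilde z_v-\tilde z_{v'}$, and $s_{v'}^{|\alpha|}\partial^\alpha\tilde K(\tilde z_v)$ for $|\alpha|\le d$. We apply resolution of singularities to these functions and their pairwise differences (\cite{Hi}; see \cite[Theorem 4.4 and Lemma 4.7]{BiM}). The compact range of the variables is then covered by the images of finitely many analytic maps, defined near closed cubes with coordinates $t_k$. On each cube, every function in the list is zero or a monomial times a nonvanishing function, and of any two such monomials one divides the other.

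Lift our sequence to a convergent sequence in one cube. For each $k$ with $0\ne t_k\to0$ put $L_k=-\log|t_k|$. Let $b_v^k$ be the exponent of $t_k$ in $s_v$, and set $b^k=b_o^k$, $\lambda_v^k=b_v^k-b_{v^+}^k$. Only the signs of these numbers and \eqref{bal} remain to be checked.

Fix $k$, drop it from the notation, and denote $t_k\partial_{t_k}$ by a dot. A function $F$ in the list, with exponent $e(F)$, satisfies $\dot F=(e(F)+o(1))F$. If $F=O(G)$ along the sequence, with $G\ne0$, then $F/G$ is analytic near the limit point. Hence $e(F)\ge e(G)$ and $(F/G)\dot{}\to0$. In particular $\lambda_v\ge0$, and comparable functions have the same exponent.

Let $Y_v$ be the vector field which in the coordinate $\tilde z=\Phi(z)$ equals $\dot{\tilde z}_v+b_v(\tilde z-\tilde z_v)$, and let
$$X_v=Y_v(z_v)+b_v\zeta,\qquad\zeta=z-z_v .$$
Then $X_v$ is conformal, $Y_v(z_v)\to0$, and $|X_v-Y_v|\le(o(1)+C|\zeta|)|\zeta|$. Applying the previous paragraph to $(\tilde z_v-\tilde z_{v^+})/s_{v^+}$ we obtain
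\begin{equation}\label{match}
X_v-X_{v^+}=\lambda_v\zeta+o(s_{v^+}).
\end{equation}

Let $\gamma_v$ be the exponent of the largest of the functions $F_\alpha=s_v^{|\alpha|}\partial^\alpha\tilde K(\tilde z_v)$. For $s_v\le s\le s_{v^+}$ we have $\kappa(z_v,s)\approx\kappa(z_v,s_v)(s/s_v)^{d_v}$. So some $F_\alpha$ with $|\alpha|=d_v$ is comparable to the largest one, and $\gamma_v-\gamma_{v^+}=d_v\lambda_v$.

In the Taylor expansion of $Y_v\cdot\nabla K$ at $\tilde z_v$, the term of index $\alpha$ is that of $\tilde K$ multiplied by $e(F_\alpha)+o(1)$. This factor is $\gamma_v+o(1)$ unless $F_\alpha=o(\kappa(z_v,s_v))$. The exceptional terms with $|\alpha|\le d_v$ are $o(\kappa)$, and those with $|\alpha|>d_v$ are $o(\kappa)+O(|\zeta|/s_{v^+})\kappa$, where $\kappa=\kappa(z_v,s_v+|\zeta|)$. Therefore, for $|\zeta|\le s_{v^+}$,
\begin{equation}\label{tang}
X_v\cdot\nabla(hK)=\gamma_vhK+\big(o(1)+O(|\zeta|/s_{v^+})\big)\kappa(z_v,s_v+|\zeta|).
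\end{equation}
For the root, \eqref{tang} holds on $B_o$ with error $o(\kappa(z_o,s_o))$. Indeed, in case (A) we have $X_o=b_oz$ and $\gamma_o=db_o$, while in case (B) we have $b_o=\gamma_o=0$ and $X_o\to0$.

For $v\ne o$ let $B_v=B(z_v,s_{v^+}/T)$. For every $v$ let $D_v$ be $B_v$ with the discs of its children removed. The integral of $\kappa e^u$ is bounded independently of $T$ on the neck of $v$, and by $C(T)$ on the rest of $D_v$, where $|\zeta|=O(s_v)$. Integrating $\operatorname{div}(SX_v)$ over $D_v$ and using \eqref{tang},
$$\mathcal P(X_v,B_v)-\sum_{v'^+=v}\mathcal P(X_v,B_{v'})=(\gamma_v+2b_v)\Big(\mu(B_v)-\sum_{v'^+=v}\mu(B_{v'})\Big)+o(1).$$
For $v\ne o$, straightness and \eqref{match} give $\mu(B_v)\to M_v$ and $\mathcal P(X_v-X_{v^+},B_v)\to\lambda_vM_v^2/4\pi$. Summing over $v$, we get
$$b_oE+\sum_{v\ne o}\lambda_v\frac{M_v^2}{4\pi}=\sum_{v\ne o}\lambda_v(d_v+2)M_v ,$$
which is \eqref{bal}.
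\end{proof}

Multiply \eqref{bal} by $L_k$ and add. This gives
\begin{equation}\label{euler}
\sum_{v\ne o}\ell_vM_v(2\Theta_v-M_v)=4\pi E\log(1/s_o)+O(1),
\end{equation}
and, by \eqref{parts}, if the tree is not reduced to its root,
\begin{equation}\label{energy}
\sum_{v\ne o}\ell_vM_v^2+4\pi\omega_o\sum_{v^+=o}M_v=4\pi E\log(1/s_o)+o(\ell).
\end{equation}

\begin{proposition}\label{quant}
In case (A), $E\ge0$. In case (B), $\omega_o\to-\infty$, and $M=\lim\mu(B_o)$ belongs to a finite set of algebraic multiples of $\pi$. This set depends on the sequence and on $p$ only through an upper bound for the mass. If $K(p)=0$, then $M>8\pi$.
\end{proposition}

\begin{proof}
Case (A) follows from \eqref{energy} and \eqref{mono}, or from \eqref{euler} if there is only the root.

In case (B) the root has exactly one child $v_*$, and \eqref{energy} gives $\limsup\omega_o/\ell<0$. In particular $M=M_{v_*}$. Let $\hat\ell_v$ and $\hat\omega_v$ be the limits of $\ell_v/\ell$ and $\omega_v/\ell$, and let $\mathcal L$ be the span of the vectors $(\lambda_v^k)_v$. We have shown that
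\begin{equation}\label{system}
\begin{gathered}
\hat\ell\in\mathcal L,\qquad\sum_v\lambda_vM_v(2\Theta_v-M_v)=0\ \text{ for all }\lambda\in\mathcal L,\\
2\pi(\hat\omega_{v^+}-\hat\omega_v)=\hat\ell_v(\Theta_v-M_v),\qquad\hat\omega_o<0,\\
\hat\omega_v=0\ \text{ for active }v,\qquad M_v=\sum_{v'^+=v}M_{v'}\ \text{ for the other }v\ne o .
\end{gathered}
\end{equation}
There are finitely many choices for the tree, the degrees, the active vertices and $\mathcal L$. For each choice, \eqref{system} defines a semialgebraic set in the variables $(\hat\ell_v,M_v/\pi,\hat\omega_v)$, defined over $\mathbb Q$.

Along a smooth curve in this set, $\sum\hat\ell_vM_v(2\Theta_v-M_v)$ vanishes identically. Differentiate, and note that $\hat\ell'\in\mathcal L$. Summing by parts,
$$0=2\sum_v\hat\ell_v(\Theta_v-M_v)M_v'=4\pi\sum_v(\hat\omega_{v^+}-\hat\omega_v)M_v'=4\pi\hat\omega_oM_{v_*}' .$$
A semialgebraic set is a finite union of connected smooth manifolds, so $M_{v_*}/\pi$ takes finitely many values on it. These values are algebraic by the Tarski--Seidenberg theorem (see \cite{BCR} for both facts).

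Finally, if $K(p)=0$ then $\Theta_{v_*}\ge6\pi$. Choose $k$ with $\lambda^k_{v_*}>0$. If $M\le8\pi$, then by \eqref{mono} all the terms in \eqref{bal} are nonnegative and that of $v_*$ is positive, a contradiction.
\end{proof}

Part (b) of Theorem \ref{main} now follows from part (a). The set $\mathcal B$ of points where a mass of at least $\e_0$ concentrates is finite, and $\nabla u_n$ is locally bounded outside it by Lemma \ref{eps}. If $\mathcal B\ne\emptyset$ we apply Proposition \ref{quant} at each of its points, using a fixed finite cover of $\Sigma$ by our coordinate discs. Points with $K(p)<0$ are excluded by Lemma \ref{blo}(c). If $K(p)>0$, then $M_p\in8\pi\N$ by \cite{LS}.

\section{Proof of Theorem \ref{main}: the mass bound}

By Lemma \ref{blo}(c) we only need to consider $d\ge1$. We begin by fixing a constant.

\begin{lemma}\label{stable}
There is $R\ge10$ with the following property. If a profile with $P=P(x)$ is smooth in $B(\xi,1/2)$ and $u_y\ne0$ there, then $\int_{B(\xi,2/R)}|P|e^u<\e_0$.
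\end{lemma}

\begin{proof}
Normalize $u$ to have zero mean on the disc, so that $|P|\le C$ there. By the John--Nirenberg inequality, $F=e^{\alpha u}$ is bounded in $L^2$ for a fixed $\alpha\in(0,1)$. Since $|u_y|$ is a positive solution of the linearized equation, for any cutoff $\phi$ we have
$$\int|\nabla(F\phi)|^2\ge\int Pe^uF^2\phi^2=\frac2\alpha\int\big(|\nabla F|^2\phi^2+F\phi\nabla F\cdot\nabla\phi\big).$$
So $F$ is bounded in $H^1(B(\xi,1/4))$, and $Pe^u$ is bounded in $L^2$ there.
\end{proof}

A \emph{pair} of size $s$, located at $z$, consists of two points $z,z'$ of the same arc $\Gamma_i$ such that $|z-z'|=s$ and both $B(z,s/R)$ and $B(z',s/R)$ are heavy. Its \emph{relative size} is $s/|z|$.

\begin{lemma}\label{count}
There are $A$ and $\e_1>0$ with the following property. If $|z_0|\le\e_1$, $\varrho\le\e_1|z_0|$, and $\overline B(z_0,4\varrho)$ contains no pair, then $\nu(B(z_0,\varrho))\le A$.
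\end{lemma}

\begin{proof}
By Lemma \ref{blo} it suffices to bound the negative part $\mu^-$ on $B(z_0,2\varrho)$, and we may assume that $Z$ meets $\overline B(z_0,4\varrho)$. On each arc $\Gamma_i$ meeting this disc, let $z_i$ be the center of a smallest heavy disc centered in $\Gamma_i\cap\overline B(z_0,4\varrho)$, or any point of this set if there is none. For every other point $\zeta$ of the set, $B(\zeta,|\zeta-z_i|/R)$ is light, since otherwise $\zeta,z_i$ would be a pair. Let $\delta(z)=\min_i|z-z_i|$. By Lemmas \ref{eps}(a) and \ref{blo}, for $z\in B(z_0,7\varrho/2)$,
\begin{equation}\label{pw}
u(z)\le m(z,\delta(z))+C\qquad\text{if }K(z)<0\ \text{ or }\ \dist(z,Z)\le\delta(z)/10R .
\end{equation}
Hence $\mu^-(B(z_0,2\varrho))$ is bounded by $C$ plus a multiple of the integrals $\int_0^{\varrho/10}e^{\omega(z_i,s)}\frac{ds}s$, with $z_i\in B(z_0,3\varrho)$.

Split each integral according to the intervals $I_j(z_i)$. By Lemma \ref{arctan} we only need to consider those $j$ for which $Q_j(z_i;\cdot)$ has negative mean; such $j$ are even. Fix a small $\e$. Discard the radii within a bounded factor of the endpoints of $I_j(z_i)$ or of a distance $|z_i-z_k|$. For the remaining radii, if $\e_1$ is small, \eqref{one} shows that $K(z_i+s\zeta)/\kappa(z_i,s)$ is within $\e$ of $-(e\cdot\zeta)^j$ for $|\zeta|=1$, with $e$ a unit vector. Also $\delta\ge s/2$ on $\partial B(z_i,s)$.

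By Lemma \ref{geo}, $|K|\ge c\kappa(z_i,s)$ at the points of this circle at distance at least $s/20R$ from $Z$. If $\e$ is small, $K$ must be negative at these points. So \eqref{pw} holds on the whole circle. Decreasing $\e$ further,
\begin{equation}\label{neg}
s\int_{\partial B(z_i,s)}hKe^u\le-ce^{\omega(z_i,s)} .
\end{equation}
The remaining radii form a bounded number of intervals. On each of them we integrate \eqref{neg} against a difference of two radial bumps and use $|\int\phi\,d\mu|\le C$.
\end{proof}

We define the \emph{tension} across a cutoff function $\chi$ by
$$\T(\chi)=\int S(X,\nabla\chi)=-\int\chi\,\big(S:DX+e^uX\cdot\nabla(hK)\big).$$
By Lemmas \ref{geo} and \ref{stress},
\begin{equation}\label{bump}
|\T(\phi)|\le C(A')\quad\text{if $\phi$ is a bump on $B(z,s)$ and $\nu(B(z,2s))\le A'$.}
\end{equation}

We use cutoffs that are sharp only where they cross $Z$. For $s\ll r$ let $p_i$ be the point of $\Gamma_i$ on $\partial B_r$, and put
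$$\delta_*(z)=\Big(\sum_i\frac1{s^2+|z-p_i|^2}\Big)^{-1/2},\qquad\chi_{r,s}(z)=\chi_0\Big(\frac{|z|-r}{c_1\delta_*(z)}\Big).$$
Here $\chi_0$ is smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. The small constant $c_1$ depends only on $A$ and on the number of arcs, and is specified in Step 1 of the final argument. Since the arcs are almost radial, $\delta_*\approx s+\dist(\cdot,Z)$ on the transition region $\{||z|-r|\le c_1\delta_*\}$.

\begin{proposition}\label{tension}
There is $\sigma_0>0$ with the following property. Suppose that a pair of size $s\le\sigma_0|z|$ is located at $z$, with $|z|\le\sigma_0$, and that no pair of size less than $s/4$ is located in $\{\zeta:||\zeta|-|z||\le s/\sigma_0\}$. Then
$$\T(\chi_{r,s})\ge\sigma_0|z|/s\qquad\text{whenever }|r-|z||\le s .$$
\end{proposition}

\begin{proof}
Otherwise there is a sequence satisfying the hypotheses with $\sigma_0=1/n$ and such that $\limsup\frac s{|z|}\T(\chi_{r,s})\le0$.

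\emph{Step 1: decomposition of the tension.} Group together the points $p_i$ whose mutual distances are $O(s)$. By Lemmas \ref{count} and \ref{blo}(c), we can take a profile at scale $s$ around each group. Rotate it so that the outward radial direction becomes $e_2$. By \eqref{one}, $P=P(x)$. The arcs of the group become vertical lines $x=x_i$. With $\delta(x)=1+\min|x-x_i|$, the discs $B((x,y),\delta(x)/2)$ have uniformly bounded mass.

By Lemma \ref{stress}, the rescaled tensors converge to a distribution $S_\infty$, which is the tensor of the profile away from the singular points. The rescaled fields $X/|z|$ converge to $e_2$ in the local Lipschitz norm, and the cutoffs converge smoothly to some $\chi_\infty$. By \eqref{bump},
\begin{equation}\label{cons}
\langle S_\infty,e_2\otimes\nabla\phi\rangle=0\qquad\text{for all }\phi\in C_c^\infty(\R^2).
\end{equation}
By Lemma \ref{stress} again, the region where $\delta_*\approx2^js$ contributes $O(2^{-j})$ to $\frac s{|z|}\T(\chi_{r,s})$. So this quantity converges to the sum, over the groups, of the numbers $\tau=\langle S_\infty,e_2\otimes\nabla\chi_\infty\rangle$. This sum is nonpositive.

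\emph{Step 2: each $\tau$ is nonnegative.} Take any horizontal line free of singular points, and translate it to $y=0$. Let $T$ be large. Each box $\{T\le\pm x\le2T,\ |y|\le4T\}$ has bounded mass. By Lemma \ref{eps}(a) it contains a vertical band of width $cT$ in which $|\nabla u|^2+|P|e^u\le CT^{-2}$ for $|y|\le3T$. Let $\psi(x)$ be a cutoff equal to $1$ between the two bands, with $\psi'$ supported in them. Apply \eqref{cons} to smooth approximations of $\psi\,(\chi_\infty-1_{\{y<0\}})$. This gives
$$\tau=\int\psi\,\big(\tfrac12u_x^2-\tfrac12u_y^2-Pe^u\big)(x,0)\,dx+O(1/T).$$

Now use Lemma \ref{run}, with $\eta'$ supported in $[T,2T]$ and $|\eta^{(k)}|\le CT^{-k}$. The term with $\psi'$ is $O(1/T)$. For $T\le y\le2T$ and $|x|\le2T$, \eqref{seg} and \eqref{grad} give $|\nabla U|\le C/\delta(x)$. By \eqref{seg} and Lemma \ref{blo}, the oscillation of $U$ on this region is at most $C\log T$. Since $U$ is monotone in $y$,
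$$\iint\psi|\eta'|U_y^2\le\frac{C\log T}T\int_{-2T}^{2T}\frac{dx}{\delta(x)}\to0,\qquad\Big|\iint U\Delta(\psi|\eta'|)\Big|\le\frac{C\log T}T\to0 .$$
Therefore
\begin{equation}\label{tau}
\tau\ge\limsup_{T\to\infty}\Big(\mathcal D+\tfrac12\iint\psi|\eta'|U_x^2\Big)\ge0 .
\end{equation}
It follows that $\tau=0$ for every group. From now on $u$ is the profile of the group that contains the pair.

\emph{Step 3: $u$ is unbounded below on every vertical line.} Otherwise, by \eqref{seg} and Lemma \ref{blo}, it is bounded below on every vertical strip. Then $U(x,y)$ decreases to a finite limit as $y\to\infty$, and this limit is constant in $x$ by \eqref{tau}. So $u$ is bounded below in $\R^2$, and Lemma \ref{blo}(a) forces $P=0$. Thus $u$ is superharmonic and bounded below, hence constant. This is impossible, because the discs of the pair are heavy.

\emph{Step 4: monotonicity.} Suppose that $u_y=0$ and $u_{yy}<0$ at some point. Nearby, $\{u_y=0\}$ is a graph over the $x$-axis. If it were not horizontal, we would have $u_{xy}\ne0$ at one of its points lying on a horizontal line free of singular points. Then $\mathcal D>0$, contradicting \eqref{tau}. So the graph is horizontal. Since $u$ is analytic off the singular points, uniqueness for the Cauchy problem shows that $u$ is symmetric about the horizontal line containing the graph. By Step 3, $u$ is not periodic in $y$, so there is at most one such line.

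The function $u_y\not\equiv0$ solves a linear Schr\"odinger equation, so its critical zeros are isolated. By Sard's theorem, for almost every $x$ all critical points of $u(x,\cdot)$ are nondegenerate. For such $x$, the function $u(x,\cdot)$ has no local maximum off the line of symmetry. By Step 3 it then has no local minimum.

If there is a line of symmetry, $u$ is therefore decreasing in the distance to it. In that case there is no singular point off the line, and $u_y\ne0$ there by the strong maximum principle. If there is no such line, $u$ is monotone on almost every vertical line, and there are no singular points. A change in the direction of monotonicity would produce a vertical line on which $u$ is constant, which Step 3 excludes. So $u_y\ne0$ everywhere.

In the limit, the two points of the pair are at vertical distance $1$. By what we have just shown, Lemma \ref{stable} applies at one of them. The convergence is smooth near that point, so its disc is light for large $n$, a contradiction.
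\end{proof}

From now on all radii are smaller than a fixed $r_1\ll\min(\sigma_0,\e_1)$.

\begin{proposition}\label{prop}
Given $A_1$ and $T$, there are $A_2$ and $\sigma>0$ with the following property. If $\nu(B_r)\le A_1$ and $Tr\le r_1$, then $\nu(B_{Tr})\le A_2$, and no pair of relative size less than $\sigma$ is located in $B_{Tr}$.
\end{proposition}

\begin{proof}
We find a small $L>0$, independent of $A_1$, such that no pair of relative size less than $\sigma(A_1)$ is located in $B_{(1+L/8)r}$. Lemmas \ref{count} and \ref{blo}(c) then bound $\nu(B_{(1+L/16)r})$, and the statement follows by iteration.

Suppose there is such a pair, of size $s$ and located at $z$. As long as possible, replace it by a pair of less than half its relative size located in $\{|\zeta|\le|z|+s/\sigma_0\}$. The process stops because $\mu$ is a bounded function. If $\sigma$ is small, the last pair has $|z|\le(1+L/4)r$. Moreover no pair of size less than $s/4$ is located in $\{|z|/2\le|\zeta|\le|z|+s/\sigma_0\}$.

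Let $\chi$ be a radial cutoff equal to $1$ on $B_{(1-L)|z|}$ and supported in $B_{(1-L/2)|z|}\subset B_{(1-L/4)r}$. By Lemma \ref{stress}, $|\T(\chi)|\le C(L,A_1)$. Decompose $\chi_{|z|,s}-\chi$ into bumps on discs of radius $\frac1{10}\min(s+\dist(\cdot,Z),L|z|)$. Their doubles have mass at most $C$, by Lemmas \ref{count} and \ref{blo}(c). At most $C(1+L|z|/2^js)$ of these discs have radius about $2^js<L|z|/10$, and there are at most $C(L)$ others. By \eqref{bump} and Proposition \ref{tension},
$$\sigma_0\frac{|z|}s\le CL\frac{|z|}s+C\log\frac{|z|}s+C(L,A_1).$$
We choose $L\le\sigma_0/2C$ and obtain a lower bound for $s/|z|$. This is a contradiction if $\sigma$ is small.
\end{proof}

We now write $\omega(t)=\omega(0,e^t)=m(0,e^t)+(d+2)t+\log a_d(0)$. By Lemma \ref{blo}(b),
\begin{equation}\label{ode}
\omega''\le Ce^\omega,\qquad|\omega'|\le C .
\end{equation}

\begin{lemma}\label{low}
There is $C_1$ such that, if $0\le r'<r''\le r_1$, $\nu(B_{r'})\le A_1$, and $\omega\le-C_1$ on $J=(\log r',\log r'')$, then $\nu(B_{r''})\le C(A_1)$.
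\end{lemma}

\begin{proof}
Fix a small $\e$. Call $t$ \emph{good} if, on the annulus $|\log|z|-t|\le1$, we have $u\le m(0,e^t)+C$ and the oscillation of $u$ on each circle $|z|=\text{const}$ is at most $\e$. We claim that there are $T$, $\e'$ and $C_1$ such that $t$ is good whenever $\omega(t)\le-C_1$ and $\omega'$ oscillates by at most $\e'$ on $[t-T,t+T]$.

Indeed, take a sequence with $T\to\infty$, $\e'\to0$ and $\omega(t)\to-\infty$. The functions $u(e^t\cdot)-m(0,e^t)$ are bounded in BMO, and their truncations from above satisfy $\Delta v\le o(1)$ locally. So they converge in $L^1_{loc}$ to a superharmonic function, which is bounded below by $-\beta\log|z|$ for some $\beta$. A nonnegative superharmonic function on $\R^2\setminus\{0\}$ is constant, so the limit is $-\beta\log|z|$ plus a constant. By Lemma \ref{eps} the convergence is locally uniform away from $0$. This proves the claim.

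Let $\gamma=e^{-C_1/2}$. On a subinterval of $J$ where $\omega'\ge\gamma$, or where $\omega'\le-\gamma$, we have $\int e^\omega\le\gamma$. By \eqref{ode}, it follows that $\omega'(t_2)\le\omega'(t_1)+C\gamma$ for all $t_1<t_2$ in $J$. Increase $C_1$ so that $C\gamma\ll\e'$. Then $\omega'$ drops by at least $3\e'/4$ across each window $[t-T,t+T]\subset J$ whose center is not good, and it rises by at most $\e'/4$ between two such windows. Since $\omega'$ is bounded, the points that are not good are covered by a bounded number of intervals of bounded length.

We cross these intervals by Proposition \ref{prop}. On each of the remaining intervals, the mass is at most $C\int e^\omega dt$. This is bounded by Lemma \ref{arctan} if $Q_d(0;\cdot)$ has nonnegative mean. Otherwise, if $\e$ and $r_1$ are small, \eqref{neg} holds for the circles centered at $0$, and we argue as in Lemma \ref{count}.
\end{proof}

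\begin{proof}[Proof of Theorem \ref{main}(a)]
If the statement fails, there are a sequence $u_n$ and a point, which we take as the origin, such that $\nu_n(B_r)\to\infty$ for every $r>0$. Let $r_n$ be the first radius at which $\omega_n(0,r_n)=-C_1$. By Lemma \ref{low}, $r_n$ exists, $\nu_n(B_{r_n})$ is bounded, and $r_n\to0$.

By Proposition \ref{prop} there is a profile at scale $r_n$. In the coordinates \eqref{cyl}, with $t$ now measured from $\log r_n$, it is a solution $w$ of $-\Delta w=k_0(\theta)e^w$ on $\R\times\mathbb S^1$ with singular points. These lie on the limits of the arcs. Indeed, elsewhere they are excluded by Lemma \ref{blo}(c) where $K<0$, and by \cite[Theorem 3]{BM} where $K>0$, since $w$ is finite. The shifted functions $\omega_n$ converge to a Lipschitz function $\omega\le C$.

On a circle without singular points, the Hamiltonian \eqref{ham} equals $E+\pi(d+2)^2$, where $E$ is the quantity in case (A) of Section 3. By Proposition \ref{quant},
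\begin{equation}\label{Hpos}
E\ge0,\qquad H(t)\ge\pi(d+2)^2 .
\end{equation}

\emph{Step 1: the mass of $[t,t+1]\times\mathbb S^1$ is bounded uniformly for $t\ge1$.} By Lemmas \ref{count} and \ref{blo}(c), it suffices to find $\sigma_1>0$ such that, for each $T$ and for large $n$, no pair of relative size less than $\sigma_1$ is located in $r_n\le|z|\le Tr_n$.

Suppose there is one. As long as possible, replace it by a pair of less than a quarter of its size in the annulus of Proposition \ref{tension}. We reach a pair to which that proposition applies, with $r_n/2\le|z|\le2Tr_n$ and $s/|z|\le2\sigma_1$. By Proposition \ref{prop}, $s/|z|$ does not tend to $0$.

By Lemma \ref{count}, the number of singular points at radial distance at most $3s$ from $z$ is bounded in terms of $A$ and the number of arcs. So, if $c_1$ is small in terms of these quantities, we can choose $r$ with $|r-|z||\le s$ such that the limit of the transition region of $\chi=\chi_{r,s}$ contains no singular point. In that region the limit tensor satisfies $\operatorname{div}(Sz)=(d+2)\mu$. Since $X=z+o(|z|)$, we find from \eqref{Hpos} and Lemma \ref{blo} that
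$$\T(\chi)=-E-(d+2)\int\chi\,d\mu+o(1)\le C\int\big(u-m(0,2r)\big)|\Delta\chi|+o(1)\le C\log^2\frac{|z|}s .$$
For small $\sigma_1$ this contradicts Proposition \ref{tension}.

\emph{Step 2: $\omega$ drops at a definite rate.} Let $T$ be large and $t_0\ge T+3$, with no singular point on $\{t=t_0\}$. Apply Lemma \ref{run} to $w$, with $x=\theta$, $y=t-t_0$, $\psi=1$, and $\eta'$ supported in $[T/2,T]$. By Step 1, \eqref{seg} and \eqref{grad}, we have $|\nabla U|\le C$ and $U\le\omega(t_0)+C$ for $1\le y\le T$. Using \eqref{Hpos} and the monotonicity of $U$,
$$\pi(d+2)^2\le\frac CT\Big(1+\iint_{T/2<y<T}|U_y|\Big)\le\frac CT\Big(1+\omega(t_0)-\min_{|t-t_0|\le T}\omega(t)\Big).$$
So there is $\e>0$, independent of $T$, such that for every $t_0\ge T+3$ some $t_1$ with $|t_1-t_0|\le T$ satisfies $\omega(t_1)\le\omega(t_0)-2\e T$.

We cannot always have $t_1<t_0$. Otherwise, starting far to the right and iterating, we would find arbitrarily negative values of $\omega$ in $[0,T+3]$. So $t_1>t_0$ for some $t_0$. For large $n$ there is then a point of $[t_0,t_1]$ at which $\omega_n\le C-\e T/2$ and $\omega_n'\le-\e$.

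\emph{Step 3: conclusion.} If $T$ is large, \eqref{ode} shows that $\omega_n'\le-\e/2$ and $\omega_n\le-C_1$ from that point up to the radius $r_1$. The mass up to that point is bounded by Proposition \ref{prop}. So $\nu_n(B_{r_1})$ is bounded by Lemma \ref{low}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Normalize $\int Ke^u=\rho$. For $\rho$ in a bounded interval, Theorem \ref{main} shows that a critical value is a sum of elements of a finite set $\Lambda$.

For the Neumann problem, reflect $u$ to the double of $\Sigma$. The doubled metric is a smooth metric times a Lipschitz conformal factor. Near $\partial\Sigma$, the doubled $K$ is $\pm1$ times a positive Lipschitz function. Both factors can be absorbed into $f$ and $h$, so Theorem \ref{main} applies. Boundary points contribute multiples of $4\pi$ to $\rho$, and interior points contribute at least $8\pi$.
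\end{proof}

\section{Proof of Theorems \ref{irr} and \ref{smooth}}

\begin{proof}[Proof of Theorem \ref{irr}]
Let $\rho_0=8\pi(2+\sqrt{10})<48\pi$, the positive root of $\rho(\rho-32\pi)=384\pi^2$. Call a function \emph{symmetric} if it is invariant under the rotation of angle $\pi/3$ about the $x_3$-axis. In a stereographic coordinate $z=|z|e^{i\theta}$ at either pole,
$$K=\varrho^6(\cos6\theta-1+\varrho^2),\qquad\varrho\approx|z| .$$

\emph{Step 1: if symmetric solutions blow up, then $\lim\rho_n\ge\rho_0$.} A blow-up point other than a pole has six copies and contributes at least $48\pi$. It thus suffices to show that the local mass $M$ at a pole is at least $\rho_0$. We use the tree of Section 3, adding to the marked discs their rotated copies.

Let $v$ be a leaf. Its profile has no singular points and $\int Pe^u=M_v>0$, so $P$ is positive somewhere. On $B(z,s)$ we have $K\le C(|z|+s)^8$, while $\kappa(z,s)\ge c(|z|+s)^4s^2$. Hence $s_v\le C|z_v|^2$, and by \eqref{one} $P$ is a polynomial in one variable of degree $d_v\le2$.

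If $d_v=2$, then $M_v\ge\Theta_v=8\pi$. If $d_v=0$, the Pohozaev identity for dilations gives $M_v=8\pi$. If $d_v=1$, the one for translations gives $\int e^u=0$, which is impossible. By \eqref{mono}, $M_v\ge8\pi$ for all $v\ne o$.

Descending from the root, let $v_1\ne o$ be the first vertex that is active or has several children. It lies above all the leaves, so by symmetry we may center it at the pole. The edges above it have flux $M$, degree $6$, and total length $\ell_0=\log(1/s_{v_1})+O(1)$. If $v_1$ is not active, it has a child away from the pole, hence at least six, and $M\ge48\pi$. If $v_1$ is active, \eqref{euler} and \eqref{parts} give
$$\ell_0M(M-32\pi)=\sum_{v\prec v_1}\ell_vM_v^2+o(\ell).$$
Take a leaf $v$. Its six copies are joined at a vertex of radius comparable to $|z_v|\le Cs_{v_1}$. The six paths leading to them are disjoint, and each has length at least $\log(|z_v|/s_v)-C\ge\ell_0-C$. Therefore $M(M-32\pi)\ge6(8\pi)^2$, that is, $M\ge\rho_0$.

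\emph{Step 2: for $\rho>\rho_0$, the functional
$$I_\rho(u)=\frac12\int|\nabla u|^2+\frac\rho{4\pi}\int u-\rho\log\int Ke^u$$
is unbounded below on symmetric functions.} For small $r$ let $L=\log(1/r)$ and $z_j=re^{ij\pi/3}$, and set
$$\varphi=\frac\rho{2\pi}\log^+\frac{r_0}{\max(|z|,2r)}+4\sum_{j=1}^6\log^+\frac{r/4}{\max(|z-z_j|,r^2/L)} .$$
Then $\int\varphi=O(1)$ and $\frac12\int|\nabla\varphi|^2=\frac L{4\pi}(\rho^2+384\pi^2)+O(\log L)$. The discs $B(z_j,r^2/L)$ give $\int K^+e^\varphi\ge cL^2r^{8-\rho/2\pi}$. On the other hand $K^-\le C|z|^6$ near the pole, and $K^-\le Cr^4|z-z_j|^2$ on $B(z_j,r/4)$. Hence $\int K^-e^\varphi\le CLr^{8-\rho/2\pi}$. It follows that
$$I_\rho(\varphi)\le\frac L{4\pi}\big(384\pi^2+32\pi\rho-\rho^2\big)+O(\log L)\to-\infty .$$

\emph{Step 3: conclusion.} Fix $\rho>\rho_0$. Minimize $I_\rho$ among symmetric functions with zero mean, $\int Ke^u>0$ and $\|\nabla u\|_{L^2}\le T$. By the Moser--Trudinger inequality a minimizer exists. It solves \eqref{mf} with parameter $\rho/(1+\lambda)$, where $\lambda\ge0$ is a Lagrange multiplier. By Step 2, these minimizers are unbounded in $H^1$ as $T\to\infty$, so they blow up. By Step 1, their parameters accumulate in $[\rho_0,\rho]$.

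Letting $\rho\downarrow\rho_0$, a diagonal argument gives blowing-up symmetric solutions with $\rho_n\to\rho_0$. By Step 1 again, they blow up at exactly one pole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Take distinct points $q_i\to q_\infty$ and coordinate discs $D_i$ centered at $q_i$, whose doubles are disjoint and avoid $q_\infty$. Let $K^0\le0$ be smooth and vanish exactly at these points and at $q_\infty$, to infinite order. By the Keller--Osserman estimate on $\partial D_i$ and the maximum principle, there is $C_i$ such that any function satisfying $\Delta u\ge|K^0|e^u-1$ in the double of $D_i$ is at most $C_i$ in $D_i$.

Put $f_n=\rho_n/|\Sigma|$. We construct inductively smooth functions $K^n$ and nondegenerate solutions of $-\Delta u+f_n=K^ne^u$ with $\int|K^n|e^u>n$. The difference $K^n-K^{n-1}$ will be supported in finitely many discs $D_i$ not used before, bounded by $e^{-C_i}$ on $D_i$, and as small as we wish in $C^n$. If these differences decrease fast enough, $K^n$ converges in $C^\infty$ to some $K$. By the implicit function theorem, all the solutions then persist for $K$.

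Choose a set $J$ of unused indices with $8\pi|J|>\rho_n+n$. Let $G$ be $8\pi$ times the sum of the Green functions with poles $q_i$, $i\in J$, and let $a=8\pi|J|/|\Sigma|-f_n>0$. The functions $K^0e^G$ and $K^{n-1}e^G$ are smooth. Since $K^0\le0$ and $K^0\not\equiv0$, there is a solution of $-\Delta\bar v-a-1=K^0e^{G+\bar v}$, see \cite{KW}. On each disc $D_i$ already used, $G+\bar v\le C_i$. Hence $\bar v$ is a supersolution of
$$-\Delta v-a=K^{n-1}e^{G+v}.$$
Very negative constants are subsolutions, so there is a smooth solution $v$.

With cutoffs $\phi_i$ supported in $D_i$ and equal to $1$ near $q_i$, and isothermal coordinates $z$ centered at $q_i$, set
$$u_\lambda=G+v-2\sum_{i\in J}\phi_i\log\Big(1+\frac{\lambda^2}{|z|^2}\Big),\qquad K_\lambda=e^{-u_\lambda}(f_n-\Delta u_\lambda).$$
Near $q_i$ we have $u_\lambda=\tilde v-2\log(\lambda^2+|z|^2)$, with $\tilde v$ smooth. If the metric is $e^\psi|dz|^2$ there, then
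$$K_\lambda=e^{-\tilde v}\big[8\lambda^2e^{-\psi}+(\lambda^2+|z|^2)^2(f_n-\Delta\tilde v)\big].$$
Hence $K_\lambda\to K^{n-1}$ in $C^\infty$ as $\lambda\to0$, and the two functions agree outside the new discs. Moreover $K_\lambda e^{u_\lambda}$ concentrates a mass $8\pi$ at each $q_i$, $i\in J$.

Fix a small $\lambda$. It remains to make $u_\lambda$ nondegenerate. Replace it by $u_\lambda+t\phi$, where $0\le\phi\not\equiv0$ is supported in a part of a new disc on which $K_\lambda<0$, and redefine $K_\lambda$ by the same formula. The linearized operator $-\Delta-f_n+\Delta u_\lambda$ changes by $t\Delta\phi$. For any $\xi\ne0$ in its kernel, unique continuation gives
$$\int\xi^2\Delta\phi=2\int\phi\,\big(|\nabla\xi|^2-K_\lambda e^{u_\lambda}\xi^2\big)>0 .$$
So the new operator is invertible for small $t\ne0$. This defines $K^n$.
\end{proof}

\begin{remark}
The system \eqref{system} is a necessary condition for blow-up. We do not determine, for a general $K$, which of its solutions are attained, and we do not compute the Leray--Schauder degree. Conical singularities of non-integer order, and zeros of $K$ on $\partial\Sigma$, are not covered by our results.
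\end{remark}

\end{document}
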